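# Classification of Integrable Three-Point Partial Difference Equations and a Fully Discrete Yamilov Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levi and Rodríguez showed that the partial continuous limits of three-point partial difference equations violate Yamilov's necessary condition for S-integrability. We treat the difference equations themselves. A scalar equation on any stencil can have conservation laws of unbounded order only if the convex hull of the stencil has two parallel sides, and every such polygon occurs. For autonomous three-point equations, every Lax pair is gauge equivalent to a triangular one. Moreover, a single non-point symmetry, of any order, forces the equation to be point equivalent to a linear equation or to a member of a one-parameter family of discrete Burgers equations.

## 1 Introduction

The integrability of a partial difference equation is usually recognized through generalized symmetries, conservation laws or a Lax pair. Following Calogero [3], one separates C-integrable equations, which can be linearized, from S-integrable ones, which are solved through a scattering problem. Both kinds occur on the four vertices of a square [1, 10, 11].

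The smallest two-dimensional stencil has three points:
$$\mathcal E(u_{n,m},u_{n+1,m},u_{n,m+1})=0. \tag{1.1}$$
Scimiterna and Levi [15] found the equations (1.1) that can be linearized by point or Cole–Hopf transformations. Levi and Rodríguez [9] addressed S-integrability by means of Yamilov's theorem [10]. This theorem says that if $\dot u_n=f(u_{n+N},\dots,u_{n+M})$ has a conservation law of sufficiently high order, then $N=-M$. The partial continuous limits of (1.1) have $N=1$, $M=0$, and so fail the test.

That argument concerns the limiting equations. To carry it back to (1.1), one needs the limit to exist and the conservation laws to survive it. The argument also leaves open which equations (1.1) have generalized symmetries. The article [9] closes by asking whether S-integrable four-point equations must have a special shape.

We prove the following results directly on the lattice.

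1. If the convex hull of the stencil has no parallel sides, the characteristic of every conservation law involves only the variables in that hull. The condition on the hull is sharp (Theorem 3.2).
2. Every Lax pair of (1.1) is gauge equivalent to a triangular pair depending on $u_{n,m}$ alone. Unless (1.1) is linearizable by a point transformation, it has at most one independent conservation law (Theorem 4.2).
3. If (1.1) has one non-point symmetry, it is point equivalent to a linear equation or to $u_{n,m+1}(1+u_{n,m})=c\,u_{n,m}(1+u_{n+1,m})$ (Theorem 5.1).

The first result holds for non-autonomous equations as well. The other two concern autonomous equations satisfying the regularity condition (A) below. Symmetries, conservation laws and Lax pairs may depend explicitly on $n,m$ and on any bounded set of neighbouring sites. Stencil restrictions of another kind, for polynomial schemes with prescribed multipliers, appear in [7].

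Section 2 describes the linearizable equations. Sections 3, 4 and 5 prove the three results in turn, and Section 5 ends with the multilinear case. Section 6 contains final remarks.

## 2 C-integrable three-point partial difference equations

We call the three sites in (1.1) the *cell* $(n,m)$ and denote the three variables by $x,y,z$. Locally $z=f(x,y)$, and we put $a=f_x$, $b=f_y$. The shifts in $n$ and $m$ are $S$ and $T$. For autonomous equations we assume:

**(A)** The equation defines a connected complex surface $\Sigma\subset U^3$, where $U\subset\mathbb C$ is a domain. Any two of $x,y,z$ are local coordinates on $\Sigma$. For each $u\in U$, the sections $x=u$, $y=u$, $z=u$ of $\Sigma$ are non-empty and connected.

The last requirement ensures that separating variables produces single-valued functions of one variable. Condition (A) holds for every irreducible polynomial in all three variables whose generic sections are irreducible. One only has to remove the zeros of $\mathcal E_x\mathcal E_y\mathcal E_z$ and finitely many values of $u$.

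### 2.1 Linearizability

As in web geometry [2], an *abelian relation* is a local identity
$$A_0(x)+A_1(y)+A_2(z)=0 \tag{2.1}$$
on $\Sigma$ with non-constant $A_i$. It gives $A_0'=-aA_2'$ and $A_1'=-bA_2'$, so the $A_i'$ have no zeros. A relation exists exactly when $\partial_x\partial_y\log(a/b)=0$, and it is then unique up to a common factor and additive constants.

By (A), a relation that exists near one point of $\Sigma$ exists near every point, and the functions $A_i''/A_i'$ are single-valued on $U$. So are the forms
$$\theta_i=d\log\frac{A'_{i+1}}{A'_{i+2}},\qquad i\in\mathbb Z/3,\qquad \theta_0+\theta_1+\theta_2=0 .$$
If all $\theta_i$ vanish, the $A_i$ are affine functions of one, possibly multivalued, coordinate $\phi(u)$. Renaming $\phi(u)$ as $u$, the equation becomes
$$c_0u_{n,m}+c_1u_{n+1,m}+c_2u_{n,m+1}+c_3=0. \tag{L}$$
We then call (1.1) *point linearizable*; compare [15, Theorem 2].

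### 2.2 Symmetries of the linear and Burgers equations

A *symmetry* is a family of local functions $g_{n,m}$ (see Section 3.1) such that
$$g_{n,m+1}=a_{n,m}g_{n,m}+b_{n,m}g_{n+1,m}. \tag{2.2}$$
It is a *point symmetry* if each $g_{n,m}$ depends on $u_{n,m}$ only. Equation (L) has the symmetries $u_{n+k,m}-u_{n,m}$ for all $k$.

The second family is
$$u_{n,m+1}=c\,\frac{u_{n,m}(1+u_{n+1,m})}{1+u_{n,m}},\qquad c\neq0. \tag{B}$$
It is obtained from $\psi_{n,m+1}=c^{\,n}(\psi_{n+1,m}+\psi_{n,m})$ by the Cole–Hopf transformation $u=S\psi/\psi$. The symmetries $c^{-km}S^k\psi$ of this linear equation give
$$g_{n,m}=c^{-km}\,u_{n,m}\cdots u_{n+k-1,m}\,(u_{n+k,m}-u_{n,m}),\qquad k\geq1. \tag{2.3}$$

Discrete Burgers equations go back to [8]. Up to $n\leftrightarrow m$, the case $c=1$ is the equation of [15, Theorem 5]. Autonomous four-point Burgers equations with a non-autonomous linearization, and the role of roots of unity for them, are studied in [4].

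The map $\varsigma(u)=-1/(1+u)$ has order three, and (B) reads $\varsigma^2(x)\varsigma(y)z=c$. Hence a cyclic permutation of $x,y,z$ preserves (B), with the same $c$, up to a Möbius transformation.

## 3 A fully discrete version of Yamilov's theorem

### 3.1 Local functions

Let $P$ be a convex lattice polygon with non-empty interior. Write $P=\bigcap_j\{\xi_j\le h_j\}$, with one integer linear form $\xi_j$ for each side. We consider equations
$$\mathcal E_\nu(u_\sigma:\ \sigma\in\nu+P)=0,\qquad \nu\in\mathbb Z^2, \tag{3.1}$$
near a fixed solution $u^\circ$. Each $\mathcal E_\nu$ is analytic, and its derivatives with respect to the variables at the vertices of $\nu+P$ are non-zero at $u^\circ$. We call $P$ the *shape* of the equation.

A vertex of a Minkowski sum decomposes uniquely into vertices of the summands. This gives the following fact.

**(N)** For a finite combination $\sum c_\nu\,d\mathcal E_\nu$ with non-zero coefficients, the sites whose differentials occur have convex hull $\operatorname{conv}\{\nu\}+P$.

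Consequently the equations contained in a bounded convex set $W$ define a manifold, and restriction to a smaller convex set is a submersion. A *local function* is a germ at $u^\circ$ of an analytic function on one of these manifolds. Local functions form an integral domain, with field of fractions $K$.

Let $\Omega$ be the $K$-space generated by the $du_\sigma$ subject to $d\mathcal E_\nu=0$. Let $\Omega(W)$ be the span of the $du_\sigma$ with $\sigma\in W$. We say that $F$ *lives on* $W$ if $dF\in\Omega(W)$. For bounded convex $W$, the submersion property shows that $F$ is then a function of the variables in $W$. A family $F_\nu$ is always assumed to live on $\nu+W$ with $W$ bounded and independent of $\nu$.

**Lemma 3.1.** *Let $t\ge0$ be an integer, $W=\nu_0+tP$ and $H_j=\{\xi_j\le\xi_j(\nu_0)+th_j\}$. Then $\bigcap_j\Omega(H_j)=\Omega(W)$.*

*Proof.* Choose an interior point $o$ of $P$ such that the numbers $h_j-\xi_j(o)$ have pairwise irrational ratios. The polygons $W_s=W+s(P-o)$, $s>0$, are homothetic to $P$ and exhaust the plane. At most one side of each contains lattice points.

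Write $\omega\in\bigcap\Omega(H_j)$ using only sites of $W_s$, with $s\geq0$ minimal, and suppose that $s>0$. Then this expression has terms on exactly one side of $W_s$, say the $j$th. It differs from an expression supported in $H_j$ by some $\sum c_\nu d\mathcal E_\nu$. Let $\eta$ be the part of this sum on which $\xi_j(\nu)$ is maximal.

By (N), $\eta$ reproduces the terms on the $j$th side. Moreover, for each $\nu$ occurring in $\eta$, the $j$th side of $\nu+P$ lies in the $j$th side of $W_s$. Homothety then gives $\nu+P\subset W_s$. Subtracting $\eta$ leaves an expression supported in the interior of $W_s$, against minimality. ∎

### 3.2 The shape of equations with conservation laws of high order

A *conservation law* is a pair of families with $(T-1)F=(S-1)G$. It is *trivial* if $F=(S-1)R$ and $G=(T-1)R$ for some family $R$.

Off the solutions we have $(T-1)F_\nu-(S-1)G_\nu=\sum_\sigma Q_\nu^\sigma\mathcal E_{\nu+\sigma}$. The family $Q_\nu=\sum_\sigma Q^\sigma_{\nu-\sigma}$ is the *characteristic* of the law [5], and the size of the set on which it lives measures the order. Summing over $\nu$ and differentiating shows that, on solutions,
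$$\sum_\nu Q_\nu\,\frac{\partial\mathcal E_\nu}{\partial u_\sigma}=0\qquad\text{for all }\sigma. \tag{3.2}$$
Solutions of (3.2) are called *cosymmetries* [13].

**Theorem 3.2.**

1. *If no side of $P$ is parallel to the $j$th one, every cosymmetry $Q_\nu$ of (3.1) lives on $\{\xi_j\le\xi_j(\nu)+h_j\}$.*
2. *If $P$ has no parallel sides, every cosymmetry $Q_\nu$ lives on $\nu+P$.*
3. *If $P$ has two parallel sides, some equation of shape $P$ has conservation laws of unbounded order.*

*Proof.* (1) The form $\xi_j$ attains its minimum on $P$ at a single vertex $\alpha$. Take $\sigma=\nu+\alpha$ in (3.2). The coefficient of $Q_\nu$ is invertible, and every other $Q_{\nu'}$ present has $\xi_j(\nu')\le\xi_j(\nu)-1$. All the coefficients live on $\{\xi_j\le\xi_j(\nu)+h_j\}$. So if every $Q_\nu$ lives on $\{\xi_j\le\xi_j(\nu)+k\}$ with $k>h_j$, the same is true with $k-1$ in place of $k$. Descending induction proves the claim.

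(2) Combine (1) with Lemma 3.1 for $t=1$.

(3) A unimodular change makes the parallel sides horizontal. Then $P$ is the sum of the horizontal unit segment and a lattice polygon or segment $P'$. Let $\Lambda_\nu$ be the sum of the $u_\sigma$ over the vertices of $\nu+P'$.

The equation $(S-1)\Lambda=0$ has shape $P$. It has the conservation laws $F=0$, $G=-\Lambda\,T^k\Lambda$, with characteristics $(T^k+T^{-k})\Lambda$. The $d\Lambda_\nu$ are independent before the equation is imposed, and the equation only identifies those in the same row. Hence the differentials of these characteristics, for $k\geq1$, are independent in $\Omega$. They cannot all lie in one finite-dimensional space $\Omega(W)$. ∎

In particular, no equation of triangular shape has conservation laws of high order. Four points supporting such laws must be the vertices of a trapezoid. If the characteristics reach arbitrarily far beyond each of the four sides, the points must form a parallelogram. This answers the question of [9] at the level of conservation laws.

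## 4 Lax pairs and the S-integrability of three-point equations

A *Lax pair* consists of families $L,M$ of invertible matrices of local functions such that
$$L_{n,m+1}M_{n,m}=M_{n+1,m}L_{n,m}. \tag{4.1}$$
A *gauge transformation* replaces them by $S(\Gamma)L\Gamma^{-1}$ and $T(\Gamma)M\Gamma^{-1}$, with $\Gamma$ local and invertible. If a spectral parameter is present, what follows applies to each of its values.

### 4.1 Reduction to one lattice site

**Lemma 4.1.** *Every Lax pair of a three-point equation, autonomous or not, is gauge equivalent to one with*
$$L_{n,m+1}=e^{-A_2(z)X_{n,m}},\qquad M_{n+1,m}=e^{A_1(y)X_{n,m}},\qquad L_{n,m}M_{n,m}^{-1}=e^{A_0(x)X_{n,m}}.$$
*Here $X_{n,m}$ is a constant matrix, and the $A_i$ form an abelian relation of the cell $(n,m)$, normalized to vanish at $u^\circ$. If the cell has no abelian relation, then $X_{n,m}=0$.*

*Proof.* The gauges $\Gamma=L$ and $\Gamma=M$ shift the pair by $S$ and by $T$. We may therefore assume that $L_{n,m}$ and $M_{n,m}$ are functions of the independent variables $u_j=u_{j,m}$, and that $L_{n,m}$ depends only on $u_n,\dots,u_{n+d}$. Suppose that $d\ge1$.

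Put $\mathcal T_m=L_{n+k,m}\cdots L_{n-k,m}$. By (4.1),
$$\mathcal T_{m+1}=M_{n+k+1,m}\,\mathcal T_m\,M_{n-k,m}^{-1}.$$
For large $k$ the outer factors involve neither $u_n$ nor $u_{n+d+1}$. The matrix $(\partial_{u_{n+d+1}}\mathcal T_m)\mathcal T_m^{-1}$ is built from the factors $L_{j,m}$ with $j>n$, so it is independent of $u_n$. The same must then hold for $\mathcal T_{m+1}$.

In the expression for $\mathcal T_{m+1}$, only the term coming from $L_{n,m+1}$ can contain $u_n$. Its $u_n$-derivative is conjugate to
$$a_{n,m}\,b_{n+d,m}\;\partial_0\big((\partial_dL_{n,m+1})L_{n,m+1}^{-1}\big),$$
where $\partial_0,\partial_d$ refer to the first and last arguments of $L_{n,m+1}$. Thus $\partial_0((\partial_dL)L^{-1})=0$ at every site, and so
$$L_{n,m}=L^+(u_{n+1},\dots,u_{n+d})\,L^-(u_n,\dots,u_{n+d-1}).$$
The gauge $\Gamma=L^-$, followed by a shift, lowers $d$ by one. (Criteria of this kind for simplifying a Lax matrix are given in [6].) By induction we reach $d=0$.

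Now (4.1) shows that for $j\notin\{n,n+1\}$, the matrix $M_{n,m}$ depends on $u_j$ exactly when $M_{n+1,m}$ does. Since $M$ is local, $M_{n,m}$ depends on $u_n$ only. A gauge independent of $u$ makes $L=M=1$ at $u^\circ$.

With $N=LM^{-1}$, equation (4.1) becomes $L(z)=M(y)N(x)$. Differentiation in $y$ gives $b\,L'L^{-1}(z)=M'M^{-1}(y)$. Fixing $y=y^\circ$ and varying $x$, we find $L(z)=e^{-A_2(z)X}$ for a constant matrix $X$. Setting $x=x^\circ$ or $y=y^\circ$ gives the formulas for $M$ and $N$. Finally, $L=MN$ means that either $X=0$ or (2.1) holds. ∎

The site $(n,m)$ belongs to three cells. Put $X_0=X_{n,m}$, $X_1=X_{n-1,m}$, $X_2=X_{n,m-1}$, and take $A_i(u_{n,m})$ from the cell of $X_i$. Lemma 4.1 gives
$$e^{A_0X_0}e^{A_1X_1}e^{A_2X_2}=1. \tag{4.2}$$

A conservation law is a Lax pair of upper unitriangular $2\times2$ matrices with entries $F,G$, and the proof above stays within this group. Up to a trivial law, therefore,
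$$F_{n,m}=-k_{n,m-1}A_2,\qquad G_{n,m}=k_{n-1,m}A_1,\qquad k_{n,m}dA_0+k_{n-1,m}dA_1+k_{n,m-1}dA_2=0, \tag{4.3}$$
with constants $k_{n,m}$.

### 4.2 Triangularity

**Theorem 4.2.** *Let (1.1) satisfy (A).*

1. *Every Lax pair is gauge equivalent to one in which $L_{n,m}$ and $M_{n,m}$ are upper triangular and depend on $u_{n,m}$ only.*
2. *If (1.1) is not point linearizable, its conservation laws modulo trivial ones form a space of dimension at most one.*

*Proof.* If there is no abelian relation, both claims follow from Lemma 4.1. Assume that there is one.

We begin with (2). Suppose that some $\theta_i$ vanishes. Then at every site $dA_{i+1}$ and $dA_{i+2}$ are proportional, and $dA_i$ is independent of them. So (4.3) forces $k=0$. If no $\theta_i$ vanishes, one zero coefficient in (4.3) makes the other two zero, so $k$ is determined by $k_{0,0}$.

For (1), Lie's theorem reduces us to showing that the $X_{n,m}$ span a solvable Lie algebra.

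*Step 1: one site.* Differentiating (4.2) gives
$$A_0'X_0+A_1'e^{A_0\operatorname{ad}X_0}X_1+A_2'X_2=0, \tag{4.4}$$
together with its cyclic permutations. At $u^\circ$ this is a linear relation among $X_0,X_1,X_2$ with non-zero coefficients. Their span $\mathfrak v$ is thus spanned by any two of them, and (4.4) shows that it is a Lie algebra. Reducing modulo $X_i$ yields:

**(W)** If $\mathfrak v\neq\mathbb CX_i$, and $\operatorname{ad}X_i$ acts on $\mathfrak v/\mathbb CX_i$ as the scalar $\chi$, then $\theta_i=-\chi\,dA_i$.

*Step 2: the span is a Lie algebra.* Consider a reversed triangle $D=\{(n-i,m-j):i,j\ge0,\ i+j\le d\}$ of size $d$, with corners numbered like the $X_i$. Let $V(D)$ be the span of the matrices on $D$. By Step 1, it is spanned by those on any one side.

Let $D_i$ be $D$ without the side opposite corner $i$. Then $V(D_i)$ has codimension at most one in $V(D)$, and $V(D_i)+V(D_j)=V(D)$ for $i\neq j$.

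We show by induction on $d$ that $V(D)$ is a Lie algebra. Let $d\geq2$ and let $Y_0,\dots,Y_d$ be the matrices on a side. All their brackets except $[Y_0,Y_d]$ lie in $V(D)$ by induction. The adjacent row consists of matrices $Z_k=p_kY_k+p_k'Y_{k+1}$ with $p_kp'_k\ne0$. We have $[Z_0,Z_{d-1}]\in V(D)$ by induction, and expanding this bracket gives $[Y_0,Y_d]\in V(D)$.

The same induction shows that $V(D)$ is abelian if every $\mathfrak v$ is.

*Step 3: solvability.* Suppose that the span of all the $X_{n,m}$ has a simple quotient $\mathfrak s$. Replace the $X_{n,m}$ by their images, which still satisfy (4.4). Choose $D$ of minimal size $d$ with $V(D)=\mathfrak s$. Then $d\ge2$, and the $V(D_i)$ are distinct subalgebras of codimension one.

By Lie's classification of actions on a line [14], a complex simple algebra with such a subalgebra is $\mathfrak{sl}_2$. So the $V(D_i)$ are three distinct Borel subalgebras. Also $V(D_j\cap D_k)\ne0$, since it has codimension at most one in $V(D_j)$.

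Suppose that $d\geq3$. Three distinct Borel subalgebras have zero intersection, so $X=0$ on $D_0\cap D_1\cap D_2$. For $\{i,j,k\}=\{0,1,2\}$, the set $D_j\cap D_k$ then contains a triangle of size one with $X_i=0$ and $\mathfrak v\neq0$. By (W), all $\theta_i$ vanish. Applying (W) again, every $\mathfrak v$ is abelian. Hence $\mathfrak s$ is abelian, a contradiction.

Suppose that $d=2$. Then $D_j\cap D_k$ is a single point, which is corner $k$ of $D_j$ and corner $j$ of $D_k$. Its matrix spans the Cartan subalgebra $V(D_j)\cap V(D_k)$. The two corresponding scalars $\chi$ are therefore non-zero and opposite. By (W),
$$\theta_j/dA_j=-\theta_k/dA_k\neq0$$
on that cell. This identity does not depend on the normalization of (2.1), so it continues to all of $\Sigma$. It cannot hold for all three pairs $\{j,k\}$. ∎

The auxiliary linear problem of a three-point equation can thus always be solved by successive summations. The logarithms of the diagonal entries of its matrices are conservation laws of the form (4.3).

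## 5 Classification of three-point equations with a generalized symmetry

**Theorem 5.1.** *Let (1.1) satisfy (A) and have a non-point symmetry. Then a change of coordinate $u\mapsto\phi(u)$, the same at all sites, brings it to the form (L) or (B). Conversely, (L) and (B) have symmetries of every positive order.*

The converse was shown in Section 2.2. We prove the direct statement.

### 5.1 The leading coefficient

Call $n+m$ the *level* of a site, and let $\Omega_\ell$ be the span of the differentials of level at most $\ell$. We have
$$du_{n,m+1}\equiv b_{n,m}\,du_{n+1,m}\pmod{\Omega_{n+m}}.$$
Together with (N), this shows that $\Omega_\ell/\Omega_{\ell-1}$ is one-dimensional. The *order* $q$ of a symmetry is the least integer such that $dg_{n,m}\in\Omega_{n+m+q}$ at all sites.

By Lemma 3.1 with $t=0$, a non-point symmetry fails, at some site, to live on one of the three half-planes through that site. The rotation $(n,m)\mapsto(1-n-m,n)$ permutes these half-planes cyclically, and likewise the variables $x,y,z$. It preserves (A) and the two normal forms. We may therefore assume that $q\ge1$.

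Define $\gamma$ by $dg_{n,m}\equiv\gamma_{n,m}du_{n+q,m}$ modulo $\Omega_{n+m+q-1}$. By Lemma 3.1, $g_{n,m}$ lives on a triangle with top level $n+m+q$. Hence $\gamma_{n,m}$ is a local function living on such a triangle too. The differential of (2.2) modulo $\Omega_{n+m+q}$ gives
$$\gamma_{n,m+1}\,b_{n+q,m}=b_{n,m}\,\gamma_{n+1,m}. \tag{5.1}$$
This is the analogue of the first integrability condition of [11, 12].

The next two lemmas do not require the equation to be autonomous.

**Lemma 5.2.** *Let $k\geq0$. On a diagonal $n+m=\ell$, let $r_{n,m}$ be a family of local functions, or of logarithms of non-zero local functions, with $dr_{n,m}\in\Omega_{\ell+k}$. Suppose that each difference $r_{n,m+1}-r_{n+1,m}$ along the diagonal is a sum of functions of pairs $(u_{j,m},u_{j+1,m})$ with $j\ge n$. Then*
$$r_{n,m}=\sum_{i=0}^k r^i_{n,m}(u_{n+i,m}).$$

*Proof.* Suppose that every $r_{n,m}$ lives on the rows $\geq m-p$, with $p\geq1$. Solving the hypothesis for $r_{n+1,m}$ replaces $p$ by $p-1$. Solving for $r_{n,m+1}$ does the same for columns. By Lemma 3.1, $r_{n,m}$ is a function of $u_{n,m},\dots,u_{n+k,m}$.

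Suppose that some $r$ has a non-zero mixed derivative in two variables at distance $d\ge1$, and take $d$ maximal along the diagonal. Differentiate the hypothesis with respect to $u_{j,m}$ and $u_{j+d+1,m}$. The only surviving term is
$$a_{j,m}\,b_{j+d,m}\,\frac{\partial^2r_{n,m+1}}{\partial u_{j,m+1}\,\partial u_{j+d,m+1}}.$$
It must vanish for all $n$ and $j$, a contradiction. ∎

**Lemma 5.3.** *Suppose that the equation*
$$v_{n,m+1}=v_{n+1,m}+h_{n,m}(v_{n,m}),\qquad h'_{n,m}\neq0, \tag{5.2}$$
*has a symmetry of order $q\geq1$. Then $h''/h'$ is constant at some site, and $h''$ is constant at some site.*

*Proof.* By (5.1), $\gamma$ is one and the same local function $\gamma_\ell$ along the diagonal $n+m=\ell$. This function lives on every half-plane $\{n\geq n_0\}$ and $\{m\geq m_0\}$. By Lemma 3.1 it is a function of any single variable of level $\ell+q$, so it is constant.

Define $s$ by
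$$d(g_{n,m}-\gamma_\ell v_{n+q,m})\equiv s_{n,m}\,dv_{n+q-1,m}\pmod{\Omega_{\ell+q-2}}.$$
Like $\gamma$, it is a local function, and $ds_{n,m}\in\Omega_{\ell+q-1}$. The differential of (2.2) modulo $\Omega_{\ell+q-1}$ gives
$$s_{n,m+1}-s_{n+1,m}=\gamma_\ell\,h'_{n,m}-\gamma_{\ell+1}\,h'_{n+q,m}. \tag{5.3}$$
By Lemma 5.2, $s_{n,m}=\sum_{i<q}s^i_{n,m}(v_{n+i,m})$. The mixed derivative of (5.3) in $v_{n+i,m}$ and $v_{n+i+1,m}$ shows that each $s^i$ is affine. The derivatives in $v_{n,m}$ and in $v_{n+q,m}$ now give
$$\gamma_\ell h''_{n,m}=\text{const}\cdot h'_{n,m},\qquad \gamma_{\ell+1}h''_{n+q,m}=\text{const}.$$
Since some $\gamma_\ell$ is non-zero, both claims follow. ∎

### 5.2 Proof of Theorem 5.1

*Step 1: consequences of (5.1).* Choose a diagonal on which $\gamma$ is not zero, and put $r=\log\gamma$. By Lemma 5.2, $\gamma_{n,m}$ is a product of functions of the single variables $u_{n,m},\dots,u_{n+q,m}$.

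None of these factors vanishes at $u^\circ$. Otherwise the left side of (5.1) would vanish on a hypersurface $f(u_{j,m},u_{j+1,m})=\text{const}$, whereas the right side vanishes only on coordinate hyperplanes. So we may write
$$\sum_{i=0}^q r^i_{n,m+1}(u_{n+i,m+1})-\log b_{n,m}+\log b_{n+q,m}=\sum_{i=0}^q r^i_{n+1,m}(u_{n+i+1,m}). \tag{5.4}$$

The variable $x=u_{n,m}$ occurs only in $r^0(z)-\log f_y(x,y)$, which therefore depends on $y$ alone. Integrating $e^{-r^0(z)}f_y$ in $y$ produces an abelian relation. Hence on every cell
$$\log b=\log A_1'(y)-\log A_2'(z)+\text{const}.$$

Insert this in (5.4). The total contribution of each $u_{n+i,m+1}$ must have zero mixed derivative in $u_{n+i,m}$ and $u_{n+i+1,m}$. By the uniqueness of (2.1), it is a multiple of $A_2$ plus a constant. Label the sites of the diagonal by $n$. Up to additive constants we obtain
$$r^0=-\log A_2',\qquad r^i=-\lambda^i_nA_2\quad(0<i<q),\qquad r^q=\log A_2'-\lambda^q_nA_2,$$
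with constants $\lambda_n^i$.

Replace $-A_2(z)$ by $A_0(x)+A_1(y)$ on the left of (5.4). The terms in $u_{n+1,m}$ and in $u_{n+q+1,m}$ give, respectively,
$$\theta_0=\lambda^1_n\,dA_0,\qquad \theta_0=-\lambda^q_n\,dA_1-\lambda^q_{n+1}\,dA_2. \tag{5.5}$$

*Step 2: the case $\theta_0=0$.* Rescale the abelian relations successively along each diagonal so that $A_2=-A_1$ at every site. In the coordinates $v=A_1$, the equation takes the form (5.2) with $h=A_0$, and $\theta_2=(h''/h')\,dv$.

By Lemma 5.3, $\theta_2/dA_1$ is constant near one point of $U$, hence locally constant on all of $U$. So $h''/h'$ is constant at every site. At a site where $h''$ is also constant, this forces $h''=0$. Therefore all $\theta_i$ vanish, and the equation is (L).

*Step 3: the case $\theta_0\neq0$.* By the first identity in (5.5) and analytic continuation, $\theta_0$ is everywhere a non-zero constant multiple of $dA_0$. Normalize the relation on all cells by $dA_0=\theta_0$. By (A), the forms $dA_1$ and $dA_2$ are then single-valued on $U$.

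They are not proportional, so the pair $(\lambda^q_n,\lambda^q_{n+1})$ in (5.5) does not depend on $n$. Both entries therefore equal one number $\mu$, and $\mu\neq0$. After multiplying the relation by $\mu$, we have
$$\theta_0=-dA_1-dA_2,\qquad dA_0=\mu\,\theta_0 .$$

Put $w=-A_1'/(A_1'+A_2')$. Then $w/(1+w)=-A_1'/A_2'$, so $\theta_0=dw/(w(1+w))$. It follows that
$$dA_0=\mu\,d\log\frac{w}{1+w},\qquad dA_1=d\log(1+w),\qquad dA_2=-d\log w .$$
The function $w$ is a local coordinate on $U$ which omits $0$ and $-1$. In this coordinate the equation gives
$$(T-\mu)\,d\log w=(S-\mu)\,d\log(1+w). \tag{5.6}$$
If $\mu=1$, this integrates to (B). It remains to exclude the other values of $\mu$.

*Step 4: passage to a potential.* Choose non-zero numbers $v^\circ_{n,m}$ with
$$v^\circ_{n,m+1}/v^\circ_{n+1,m}=(1+w^\circ_{n,m})/w^\circ_{n,m},$$
and fix a branch of $v^\mu$ at each site. Define constants $p_{n,m}$ by $p\,w^\circ=Sv^\circ/(v^\circ)^\mu$. Then $v^\circ$ solves
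$$Tv=Sv+p\,v^\mu. \tag{5.7}$$
On solutions of (5.7), put $w=Sv/(pv^\mu)$, so that $1+w=Tv/(pv^\mu)$. Then
$$d\log w=(S-\mu)\,d\log v,\qquad d\log(1+w)=(T-\mu)\,d\log v. \tag{5.8}$$
These imply (5.6). Thus solutions of (5.7) near $v^\circ$ are mapped to solutions of our equation near $w^\circ$.

We now lift the symmetry $\dot w=g$ to (5.7). By (5.6), the pair
$$F=\mu^{-n-m}\,\frac gw,\qquad G=\mu^{-n-m}\,\frac g{1+w}$$
is a conservation law. Here the last relation in (4.3) reads $k_{n-1,m}=k_{n,m-1}=\mu k_{n,m}$. So, up to a trivial law and additive constants, $(F,G)$ equals
$$k\,\mu^{-n-m}\big(\log w,\ \log(1+w)\big)$$
for some number $k$.

By (5.8), this pair is, up to additive constants, the discrete gradient of $k\mu^{1-n-m}\log v$. A conservation law with constant components is trivial. Hence $F=(S-1)R$ and $G=(T-1)R$ for a family $R$ of local functions of $v$. With $\eta=\mu^{n+m-1}R$, this says
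$$g=w\,(S-\mu)\eta=(1+w)(T-\mu)\eta .$$
The second equality is exactly the condition for $v\eta$ to be a symmetry of (5.7).

This symmetry has positive order. Otherwise every $g_{n,m}$ would have level at most $n+m+1$ in the variables $v$. But where $\gamma\neq0$, its level in these variables is $n+m+q+1$.

Lemma 5.3 now applies to (5.7). It shows that $h''/h'=(\mu-1)/v$ is constant at some site, so $\mu=1$. ∎

### 5.3 Autonomous symmetries and multilinear equations

**Corollary 5.4.** *Equation (B) has an autonomous non-point symmetry if and only if $c$ is a root of unity.*

*Proof.* If $c^k=1$, take (2.3). Conversely, after a rotation we may assume $q\geq1$. One solution of (5.1) is $c^{-qm}u_{n,m}\cdots u_{n+q-1,m}$. As in Lemma 5.3, any other solution differs from it by a constant factor on each diagonal. Autonomy then requires $c^q=1$. ∎

**Corollary 5.5.** *An irreducible multilinear equation involving all three variables has a non-point symmetry if and only if it is Möbius equivalent to (L), to (B), or to one of*
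$$xyz=1,\qquad xz=y,\qquad yz=x,\qquad xy=z.$$

*Proof.* The expression $\Delta_0(x)=\mathcal E_y\mathcal E_z-\mathcal E\mathcal E_{yz}$ is a polynomial in $x$ of degree at most two. It is non-zero because $\mathcal E$ is irreducible. Define $\Delta_1(y)$ and $\Delta_2(z)$ similarly. Away from the roots of these polynomials, the sections of the surface are graphs of Möbius maps, so (A) holds. Dividing $d\mathcal E=0$ by $\mathcal E_x\mathcal E_y\mathcal E_z$ gives an abelian relation with $dA_i=du/\Delta_i(u)$.

Apply Theorem 5.1. The point linearizable multilinear equations are, up to Möbius transformations, (L) and the four multiplicative equations displayed [15, Theorem 3].

In the remaining case $w$ is rational, and each of $dw/w$ and $dw/(1+w)$ has at most two poles. So each of the values $0,-1,\infty$ has a single preimage under $w$. The Riemann–Hurwitz formula then gives $\deg w=1$.

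Conversely, the multiplicative equations are linear in $\log u$, so all the listed equations have non-point symmetries by Section 2.2. ∎

## 6 Conclusions

The absence of S-integrable three-point equations, inferred in [9] from a continuous limit, holds on the lattice itself. Conservation laws involve a single cell, and Lax pairs are triangular. The equations that pass the symmetry test are exactly the linear and Burgers equations, and these are C-integrable.

The restriction to scalar equations is essential, since any four-point equation can be written as a two-component system on three points. Theorem 3.2 and Lemma 4.1 apply to non-autonomous equations, but Theorems 4.2 and 5.1 use autonomy and (A). Two natural problems remain: classifying the non-autonomous three-point equations with symmetries, and extending Theorem 4.2 to all shapes without parallel sides.
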